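\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ul}{\underline}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\hd}[1]{\medskip\noindent\ul{#1}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{THE $SL(2,C)$ TOPOLOGICAL QUANTUM FIELD THEORY WITH CORNERS, BY SURGERY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gelca's theorem that quantum $sl(2,\mathbb C)$ at a root of unity defines a topological quantum field theory with corners. A gluing along a surface is carried out by one surgery for each piece and one for each circle of a decomposition of that surface. The gluing axiom then becomes the surgery formula, and no Moore--Seiberg equation has to be checked.
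\end{abstract}

\sect{0. INTRODUCTION}

This paper gives a short proof of the main theorem of [Ge1]. The theorem says that the $sl(2,\mathbb C)$ invariants of Reshetikhin and Turaev belong to a theory in which 3-manifolds can be glued along surfaces with boundary, subject to the ten axioms of Walker [Wa1]. The precise statement is Theorem 2.1.

The proof in [Ge1], like those in [FK] and [Ge2], prescribes an operator for each elementary change in a decomposition of a surface. It then needs a complete set of relations among these changes ([HT], [Wa1]), a verification of the relations by diagrams, and a Morse-theoretic argument that the invariant of a 3-manifold is well defined.

We work in the opposite direction. The vector space of a surface is spanned by graphs in a handlebody $H$. Pairings, operators and invariants are all defined by invariants of closed 3-manifolds, so they depend on no choices. The key point is that gluing along the surface attaches $H\times I$ to a bounding 4-manifold, and the decomposition splits $H\times I$ into a 1-handle for each piece and a 2-handle for each circle. The sum over vertex colors produces the 1-handles. The sum over edge colors produces the 2-handles, because the weights in the duality axiom are the coefficients of the surgery color. This is Proposition 4.3. Functoriality, naturality and the gluing axiom are three instances of it, and it does not matter whether the surface is closed or connected.

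We quote the calculus of ribbon graphs, the numerical invariant of closed 3-manifolds (a consequence of Kirby's theorem), and Wall's signature formula. We quote nothing about modular functors or mapping class groups.

Closing a cobordism with handlebodies is the method of [RT] and [T, Ch.~IV]. In [T] the gluing law for closed surfaces is proved by stacking surgery presentations in a standard position, with further arguments for disconnected surfaces and for the anomaly. The modular functor is built in [T, Ch.~V] and put in Walker's form in [AP]. Tsumura [Ts] extended this method to corners for connected surfaces, and Lim [L] did so in general. Lim's construction is the closest to ours. It also uses colored graphs and the closed invariant in place of generators and relations, and we claim no novelty for that plan. De Renzi [DR] obtains corners from the universal construction of [BHMV], where the work lies in proving multiplicativity and computing the resulting quotient spaces.

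The use of 4-manifolds and their handles is Walker's idea ([Wa1], [Wa2]; see also [Th], [H]). Proposition 4.3 is the handlebody case of his gluing formula for the Crane--Yetter theory. That approach first builds a four-dimensional theory, which requires skein modules of all 3-manifolds and invariance under handle moves. Our contribution is to derive this one case in a few lines from the closed invariant, and to deduce the axioms from it. Lemmas 3.1 and 3.2 are standard (compare [Wi], [BHMV], [GM]), and we include their proofs.

The sign problem of [Ge1] does not arise, because the construction never identifies a representation with its dual. We use Gelca's Klein group bands only to direct strands, as in [T, Ch.~V] and in the suggestion of Reshetikhin reported in [Ge1]. The bands return as coordinates in Section 6, where we compute the basic data.

\sect{1. COMPLETELY EXTENDED SURFACES AND 3-MANIFOLDS}

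Manifolds are compact, oriented and piecewise linear, and may be disconnected. Homology has real coefficients and $I=[0,1]$. We write $\hat\Sigma$ for a surface $\Sigma$ with its boundary circles capped by disks.

Wall's function $\nu$ of three Lagrangian subspaces is an alternating cocycle. In particular it vanishes when two of them coincide. Wall's theorem [W] reads as follows. Glue 4-manifolds $W_-$ and $W_+$ along a 3-manifold $Y_0$ lying in both boundaries. Let $Y_\pm$ be the rest of $\partial W_\pm$, and let $L_-,L_0,L_+$ be the kernels of the maps from $H_1(\partial Y_-)$ to the first homology of $Y_-,Y_0,Y_+$. Then
\begin{equation}\label{wall}
\sig(W_-\cup W_+)=\sig W_-+\sig W_+-\nu(L_-,L_0,L_+).
\end{equation}
We fix the sign of $\nu$ by this formula, which agrees with the reading of framings as signatures in [Ge1]. We now recall the definitions of that paper.

\hd{Definition:} A {\em ce-surface} $\sigma$ is a surface $\Sigma$ cut by disjoint circles into an ordered family of disks, annuli and pairs of pants, called {\em pieces}. The boundary circles of each piece are numbered, parametrized by $S^1$ and joined by seams. Each carries a band indexed by an element of the Klein group $\{e,a,b,c\}$. Such a circle has {\em type} $+$ if its number is 1 and its index is $e$ or $c$, or if its number is 2 or 3 and its index is $a$ or $b$. Otherwise it has type $-$. The two sides of a cutting circle must have conjugate parametrizations and opposite types.

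\medskip

The cutting circles span a Lagrangian $L(\sigma)\subset H_1(\hat\Sigma)$. In [Ge1] certain structures on the same surface are identified, by isotopy and by rules for moving bands. These identifications preserve $L(\sigma)$ and the parametrizations and types of the components of $\partial\Sigma$. We postpone them to the end of Section 5. Until then we retain only the circles, the parametrizations and the types.

The {\em dual} $-\sigma$ has the opposite orientation, conjugate parametrizations and opposite types. (In [Ge1] the interior bands are left unchanged. We shall see that this makes no difference.) Pairs of boundary circles of opposite types can be glued by the conjugation map $g$. They become cutting circles of a ce-surface $\sigma_g$.

\hd{Definition:} A {\em morphism} $\phi=(f,n):\sigma_1\to\sigma_2$ consists of an integer and an isotopy class of orientation-preserving homeomorphisms that respect the parametrizations and types on the boundary. With $L_i=L(\sigma_i)$, composition is given by
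\begin{equation}\label{comp}
(f_2,n_2)(f_1,n_1)=\bigl(f_2f_1,\ n_1+n_2-\nu((f_2f_1)_*L_1,(f_2)_*L_2,L_3)\bigr).
\end{equation}
We put $\bar\phi=(f,-n):-\sigma_1\to-\sigma_2$.

\hd{Definition:} A {\em ce-3-manifold} $\mu$ is a 3-manifold $M$ with a ce-structure $\partial\mu$ on its boundary and an integer $n$, the {\em framing}. Framings add under disjoint union. The {\em mapping cylinder} $I_\phi$ of $\phi=(f,n)$ is that of $f$, with $\partial\Sigma_1\times I$ collapsed. Its boundary is $-\sigma_1$ glued to $\sigma_2$, and its framing is $n$.

A {\em morphism} $(f,m):\mu_1\to\mu_2$ is an orientation-preserving homeomorphism $f:M_1\to M_2$ together with an integer $m$ such that
\begin{equation}\label{nat}
n_2=n_1+m-\nu\bigl(\ker(H_1(\partial M_2)\to H_1(M_2)),\ f_*L(\partial\mu_1),\ L(\partial\mu_2)\bigr).
\end{equation}

\hd{Definition:} Let $\sigma_1,\sigma_2\subset\partial\mu$ be disjoint ce-subsurfaces, let $\sigma_0$ be the rest of $\partial\mu$, and let $\phi=(f,m):\sigma_1\to-\sigma_2$. The {\em gluing} $\mu_\phi$ is $M$ glued by $f$. Its boundary is $\sigma_0$ glued to itself, and its framing is
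\begin{equation}\label{glue}
n+m-\nu(\Lambda,\ L(\sigma_1)\oplus L(\sigma_2),\ \Delta^-).
\end{equation}
Here $\Delta^-=\{(x,-f_*x)\}$, and $\Lambda$ is the kernel of the map from $H_1(\hat\Sigma_1\sqcup\hat\Sigma_2)$ to the quotient of $H_1(M)$ by the cutting circles and boundary circles of $\sigma_0$.

\hd{Remark} Formula (\ref{nat}) is printed in [Ge1] with $+\nu$. By the cocycle identity, its sign must agree with that in (\ref{comp}) if such morphisms are to compose.

\sect{2. THE AXIOMS AND THE THEOREM}

Fix $r\ge2$. The labels are $1,\dots,r-1$, with the trivial involution and distinguished element 1. Put
\[
[m]=\frac{\sin(m\pi/r)}{\sin(\pi/r)},\qquad X=\Bigl(\sum_{m=1}^{r-1}[m]^2\Bigr)^{1/2},\qquad S(m)=\frac{[m]}{X},\qquad C=e^{3\pi i(r-2)/4r}.
\]
For a family of labels $x=(x_i)$ put $S(x)=\prod S(x_i)$.

\hd{Definition:} A {\em topological quantum field theory with corners} consists of a functor $V$ from ce-surfaces with labeled boundary circles $(\sigma,l)$ to finite dimensional vector spaces, and of vectors $Z(\mu)\in V(\partial\mu)$. They must satisfy the following axioms, which are (3.1)--(3.10) of [Ge1].

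\begin{itemize}
\item[(A1)] $V$ takes disjoint unions to tensor products.
\item[(A2)] There are isomorphisms $G:\bigoplus_xV(\sigma,(l,x,x))\to V(\sigma_g,l)$, where $x$ runs over the labelings of the glued circles. They are natural, associative and compatible with (A1).
\item[(A3)] There are nondegenerate pairings $\la\ ,\ \ra$ between $V(\sigma,l)$ and $V(-\sigma,l)$. They are symmetric, multiplicative under disjoint union, and satisfy
\[
\la V(\phi)y,V(\bar\phi)y'\ra=\la y,y'\ra,\qquad
\la G(\oplus y_x),G(\oplus y'_x)\ra=\sum_xS(x)\la y_x,y'_x\ra .
\]
\item[(A4)] $V(\emptyset)=\mathbb C$.
\item[(A5)] The space of a disk labeled $m$ has dimension $\delta_{m,1}$.
\item[(A6)] The space of an annulus labeled $(m,n)$ has dimension $\delta_{m,n}$.
\item[(A7)] $Z(\mu_1\sqcup\mu_2)=Z(\mu_1)\otimes Z(\mu_2)$.
\item[(A8)] $V(f|_{\partial},m)Z(\mu_1)=Z(\mu_2)$ for every morphism $(f,m):\mu_1\to\mu_2$.
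\item[(A9)] For a gluing $\mu_\phi$, write $Z(\mu)=G(\oplus z_{l_1,l_2})$ with
\[
z_{l_1,l_2}\in V(\sigma_1,l_1)\otimes V(\sigma_2,l_2)\otimes V(\sigma_0,(l_1,l_2)).
\]
Then $Z(\mu_\phi)=G(\oplus_l\tr_\phi z_{l,l})$, where $\tr_\phi(\alpha\otimes\beta\otimes\gamma)=\la V(\phi)\alpha,\beta\ra\gamma$.
\item[(A10)] $Z(I_{(\id,0)})=G(\oplus_l\id_l)$, where $\id_l\in V(-\sigma,l)\otimes V(\sigma,l)$ is the identity of $V(\sigma,l)$.
\end{itemize}

Let $\mathcal C$ be the semisimple ribbon category obtained from the representations of the quantum group $\mathcal A_r$ of [RT], [KM] by discarding the negligible part. Its simple objects are $\ul1,\dots,\ul{r-1}$. They are self-dual, and $\ul1$ is the unit. Put $V^{mn}_p=\Hom(\ul m\otimes\ul n,\ul p)$.

\hd{Theorem 2.1.} ([Ge1]) {\em There is a topological quantum field theory with corners in which a pair of pants labeled $(p,m,n)$ has the space $V_p^{mn}$ and $(\id,1)$ acts as multiplication by $C$. For $M$ closed and connected, $Z(M,n)=C^nX^{-1}\tau_r(M)$, where $\tau_r$ is the Reshetikhin--Turaev invariant with $\tau_r(S^3)=1$.}

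\sect{3. THE SURGERY FORMULAS}

A {\em graph} will mean a linear combination of $\mathcal C$-colored ribbon graphs. We use the following facts from [RT], [KM] and [T, Ch.~I, II].

(i) A closed graph $\Gamma\subset S^3$ has a value $J(\Gamma)$, computed by the graphical calculus of $\mathcal C$. The 0-framed unknot colored $m$ has value $[m]$. A small 0-framed circle colored 2 around a strand colored $p$ multiplies the value by $2\cos(p\pi/r)$.

(ii) For a framed link $\kappa$, let $\omega(\kappa)$ be $\kappa$ with each component colored by $\sum_mS(m)\,\ul m$. Let $\sig\kappa$ be the signature of its linking matrix, which is that of the 4-ball with 2-handles attached along $\kappa$. If $N$ is obtained by surgery on $\kappa\subset S^3$ and the graph $\Gamma$ misses $\kappa$, then
\begin{equation}\label{rt}
\tau(N,\Gamma)=X^{-1}C^{-\sig\kappa}J(\Gamma\cup\omega(\kappa))
\end{equation}
depends only on the oriented homeomorphism type of $(N,\Gamma)$. By definition $\tau_r(N)=X\tau(N,\emptyset)$.

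Extend $\tau$ multiplicatively to disconnected manifolds. For a 4-manifold $W$ and a closed graph $\Gamma\subset\partial W$, put
\[
\zeta(W,\Gamma)=C^{\sig W}\tau(\partial W,\Gamma).
\]

\hd{Lemma 3.1.} {\em Let $W'$ be obtained from $W$ by attaching a handle away from $\Gamma$.

(a) For a 1-handle, $\zeta(W',\Gamma)=X\,\zeta(W,\Gamma)$.

(b) For a 2-handle attached along a framed knot $k$, $\zeta(W',\Gamma)=\zeta(W,\Gamma\cup\omega(k))$.}

\hd{Proof:} (a) If the handle joins two components of $\partial W$, their connected sum is presented by the split union of their surgery links, and one factor $X^{-1}$ in (\ref{rt}) is lost. Otherwise we add a split 0-framed unknot to the surgery link, and this contributes $\sum S(m)[m]=X$. In both cases no signature changes.

(b) If $\kappa$ presents the component containing $k$, then $\kappa\cup k$ presents the new component. By Novikov additivity, $\sig W'-\sig W$ and $\sig(\kappa\cup k)-\sig\kappa$ both equal the signature of the trace of the surgery. Now apply (\ref{rt}). $\Box$

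\medskip

A {\em marked ball} $B$ is a 3-ball with finitely many points on its boundary. Each point has a label, a tangent vector and a direction (in or out). In $-B$ the directions are reversed. Graphs $u\subset B$ and $u'\subset-B$ ending at the marked points fit together in $B\cup-B=S^3$, and we put $\theta(u,u')=J(u\cup u')$.

Let $E(B)$ be the space of such graphs in $B$, modulo the kernel of $\theta$. Lining up the marked points gives $E(B)\cong\Hom(\ul1,U)$ and $E(-B)\cong\Hom(U,\ul1)$, where $U$ is the tensor product of their colors, dualized according to direction. Under these isomorphisms $\theta$ is composition, which is nondegenerate by semisimplicity. A ball in $\partial W$ can be kept away from the surgery link. Hence $\zeta(W,\Gamma)$ depends on the part of $\Gamma$ in a ball $B$ only through its class in $E(B)$.

\hd{Lemma 3.2.} {\em Suppose $\partial W$ contains disjoint copies of $B$ and $-B$, and $\Gamma$ is a graph outside them ending at their marked points. Let $W'=W\cup(B\times I)$, and let $\Gamma'$ be $\Gamma$ together with the strands $\{\mbox{marked point}\}\times I$. If $e_i$ and $e^i$ are $\theta$-dual bases of $E(B)$ and $E(-B)$, then}
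\[
\zeta(W',\Gamma')=X\sum_i\zeta(W,\Gamma\cup e_i\cup e^i).
\]

\hd{Proof:} The new strands form a parallel bunch representing $\id_U$. Write $\id_U$ as a sum of projections onto simple summands. In the term belonging to a summand $\ul p$, the graph crosses the sphere $\partial B\times\{1/2\}$ in a single strand colored $p$.

Suppose $p>1$, and draw on this sphere a circle colored 2 around the strand. By (i) this multiplies the term by $2\cos(p\pi/r)$. The circle also bounds a disk in the sphere that misses the graph, so it multiplies the term by $[2]=2\cos(\pi/r)$. These numbers differ, so the term is zero.

The terms with $p=1$ add up to $\sum_ie_i\circ e^i$. They miss the sphere and can be pushed off the handle, where they become $\Gamma\cup e_i\cup e^i$. Lemma 3.1(a) gives the factor $X$. $\Box$

\sect{4. THE CONSTRUCTION OF THE THEORY}

Cap each piece $v$ of $\sigma$ with disks and fill it with a ball $B_v$. Mark the center of each cap, with the tangent vector pointing to $1\in S^1$. Direct it inward for type $+$ and outward for type $-$. Gluing the balls along the caps of the cutting circles gives a union of handlebodies $H_\sigma$. It satisfies
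\[
\partial H_\sigma=\hat\Sigma,\qquad \ker(H_1(\hat\Sigma)\to H_1(H_\sigma))=L(\sigma),\qquad H_{-\sigma}=-H_\sigma .
\]

\hd{Definition:} $V(\sigma,l)=\bigoplus_x\bigotimes_vE(B_v)$, where $x$ runs over the labelings of the cutting circles. We regard its elements as graphs in $H_\sigma$. Each summand $V(\sigma,(l,x,x))$ in (A2) is a subspace of $V(\sigma_g,l)$, and on it $G$ is the inclusion multiplied by $S(x)$.

\medskip

To a ce-3-manifold $\mu$ and to a morphism $\phi=(f,n):\sigma_1\to\sigma_2$ we associate the closed 3-manifolds
\[
N_\mu=M\cup-H_{\partial\mu},\qquad N_\phi=H_{\sigma_1}\cup(\hat\Sigma_1\times I)\cup_f-H_{\sigma_2}.
\]
For $y\in V(\sigma_1,l)$ and $y'\in V(-\sigma_2,l)$, let $y\cup y'\subset N_\phi$ be the closed graph obtained by joining their ends with vertical strands.

A {\em filling} $W_\mu$ or $W_\phi$ is a 4-manifold with boundary $N_\mu$ or $N_\phi$ and signature $n$. Fillings exist, since every closed 3-manifold bounds and copies of $\pm\mathbb{CP}^2$ adjust the signature. By its definition, $\zeta$ does not depend on which filling is used. As $H_2(H_\sigma)=0$, the manifold $H_\sigma\times I$ is a filling of $(\id,0)$.

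\hd{Definition:} The pairing, the operators and the invariants are given by
\[
\la y,y'\ra=\zeta(H_\sigma\times I,\,y\cup y'),\qquad
\la V(\phi)y,y'\ra=\zeta(W_\phi,\,y\cup y'),\qquad
\la Z(\mu),y'\ra=\zeta(W_\mu,y').
\]
The last two formulas determine $V(\phi)$ and $Z(\mu)$ by Corollary 4.2 below.

\hd{Lemma 4.1.} {\em Let $\phi=(f,n):\sigma\to\sigma'$, and let $\phi_g=(f_g,n):\sigma_g\to\sigma'_g$ be induced by gluing boundary circles. For $y\in V(\sigma,(l,x,x))$ and $y'\in V(-\sigma',(l,x',x'))$, the number $\zeta(W_{\phi_g},y\cup y')$ is zero if $x\ne x'$. If $x=x'$, it equals $S(x)^{-1}\zeta(W_\phi,y\cup y')$.}

\hd{Proof:} By induction we may assume that one pair of circles is glued. Their caps, multiplied by $I$, are two balls $B$ and $-B$ in $N_\phi$. Removing these balls and identifying the boundary spheres gives $N_{\phi_g}$. Thus $W_\phi\cup(B\times I)$ is a filling of $\phi_g$, and Lemma 3.2 applies. The ball $B$ has two marked points, labeled $x$ and $x'$. So $E(B)=0$ unless $x=x'$. In that case $E(B)$ is spanned by the vertical strand, whose $\theta$-pairing with its mirror image is $[x]$. The resulting factor is $X/[x]$. $\Box$

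\hd{Corollary 4.2.} {\em The pairing is nondegenerate. If $y_i$ and $y^i$ are dual bases of $V(\sigma,l)$ and $V(-\sigma,l)$, and $e_{v,j}$, $e_v^j$ denote $\theta$-dual bases for $B_v$ under the labeling $x$, then}
\begin{equation}\label{cop}
\sum_iy_i\otimes y^i=\sum_xS(x)\bigotimes_v\Bigl(X\sum_je_{v,j}\otimes e_v^j\Bigr).
\end{equation}

\hd{Proof:} Apply Lemma 4.1 to the identity of the disjoint union of the pieces. Each $B_v\times I$ is a 4-ball, and $\zeta(B^4,\Gamma)=X^{-1}J(\Gamma)$. So different labelings are orthogonal, and on the summand $x$ the pairing is $S(x)^{-1}\prod_vX^{-1}\theta(y_v,y'_v)$. $\Box$

\hd{Proposition 4.3.} {\em Suppose $\partial W$ contains disjoint copies of $H_\sigma$ and $-H_\sigma$, and $\Gamma$ is a graph outside them ending at their marked points, with labels $l$. Let $W'=W\cup(H_\sigma\times I)$, and let $\Gamma'$ be $\Gamma$ together with the strands $\{\mbox{marked point}\}\times I$. Then}
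\[
\zeta(W',\Gamma')=\sum_i\zeta(W,\Gamma\cup y_i\cup y^i).
\]

\hd{Proof:} Thicken the disk $d_s$ spanning each cutting circle $s$ to $d_s\times[-1,1]$, so that $H_\sigma$ is the union of the balls $B_v$ and these cylinders. To obtain $W'$, first attach the 1-handles $B_v\times I$, and call the result $W_1$. Then attach the 2-handles $d_s\times[-1,1]\times I$. Their attaching circles are
\[
k_s=\{\mbox{center of }d_s\}\times\partial([-1,1]\times I),
\]
framed by a constant vector in $d_s$.

Substitute (\ref{cop}) into the right-hand side. For fixed $x$, apply Lemma 3.2 at each $v$. This turns $W$ into $W_1$. It turns the graph into $\Gamma'$ together with the framed circles $k_s$, where $k_s$ has color $x_s$. The sum over $x$ with weights $S(x)$ colors each $k_s$ by $\omega$. So the right-hand side is $\zeta(W_1,\Gamma'\cup\bigcup_s\omega(k_s))$, which equals $\zeta(W',\Gamma')$ by Lemma 3.1(b). $\Box$

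\medskip

Up to a collar, $W'$ is $W$ with the two copies of $H_\sigma$ identified. The next lemma accounts for all the framing corrections.

\hd{Lemma 4.4.} {\em (a) For $\phi:\sigma_1\to\sigma_2$ and $\psi:\sigma_2\to\sigma_3$, the union of $W_\phi$ and $W_\psi$ along $H_{\sigma_2}$ is a filling of $\psi\phi$.

(b) For $(f,m):\mu_1\to\mu_2$, the union of $W_{\mu_1}$ and $W_{(f|_\partial,m)}$ along $H_{\partial\mu_1}$ is a filling of $\mu_2$.

(c) For a gluing $\mu_\phi$, the union of $W_\mu$ and $W_\phi$ along $H_{\sigma_1}\sqcup H_{\sigma_2}$ is a filling of $\mu_\phi$.}

\hd{Proof:} Apply (\ref{wall}) with the first manifold as $W_-$. Up to collars, the pair $(Y_-,Y_+)$ is $(H_{\sigma_1},-H_{\sigma_3})$ in (a), $(M_1,-H_{\partial\mu_2})$ in (b), and $(M\cup-H_{\sigma_0},\,\hat\Sigma_1\times I)$ in (c). In each case $Y_-\cup Y_+$ is the required boundary. In (c), $\Sigma_1\times I$ performs the gluing of $M$, and the caps times $I$ perform that of $H_{\sigma_0}$.

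The three kernels are the Lagrangians in (\ref{comp}), (\ref{nat}) and (\ref{glue}) respectively. For (c), note that $M\cup-H_{\sigma_0}$ is $M$ with 2-handles attached along the circles of $\sigma_0$, and with some 3-handles. So the first kernel is $\Lambda$. $\Box$

\sect{5. THE VERIFICATION OF THE AXIOMS}

\noindent\ul{Proof of Theorem 2.1:} Axioms (A1), (A4) and (A7) hold because $\zeta$ is multiplicative. The definitions give $V(\id,n)=C^n$, the value of $Z$ on closed manifolds, and the space of a pair of pants.

\medskip
{\em Functoriality and naturality.} By Lemma 4.4(a) and Proposition 4.3,
\[
\la V(\psi\phi)y,y'\ra=\sum_i\la V(\phi)y,y^i\ra\la V(\psi)y_i,y'\ra=\la V(\psi)V(\phi)y,y'\ra .
\]
So $V$ is a functor. The same computation, with Lemma 4.4(b) and with $Z(\mu_1)$ in place of $V(\phi)y$, proves (A8).

\medskip
{\em Disks and annuli.} Every morphism is invertible, so we may assume that the surface is a single piece. Then (A5) and (A6) follow from Schur's lemma and the self-duality of $\ul m$.

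\medskip
{\em Gluing of surfaces and duality.} By construction $G$ is an isomorphism, associative and compatible with (A1). For $y,y'$ as in Lemma 4.1, the number $\la V(\phi_g)Gy,Gy'\ra$ is zero if $x\ne x'$, and otherwise
\[
\la V(\phi_g)Gy,Gy'\ra=S(x)\la V(\phi)y,y'\ra .
\]
For $\phi=(\id,0)$ this is the last identity of (A3). For general $\phi$ the right-hand side is therefore $\la GV(\phi)y,Gy'\ra$. Hence $V(\phi_g)G=GV(\phi)$, which completes (A2).

The pairing is symmetric, since $\la y,y'\ra$ and $\la y',y\ra$ come from the same graph in the same manifold. Likewise, a filling of $\phi=(f,n)$ is also a filling of $(f^{-1},n):-\sigma_2\to-\sigma_1$, and this morphism is $\bar\phi^{-1}$. Thus $\la V(\phi)y,y'\ra=\la y,V(\bar\phi)^{-1}y'\ra$, which completes (A3).

\medskip
{\em Gluing of 3-manifolds.} Suppose $\partial\mu=\sigma_g$ and $Z(\mu)=G(\oplus z_x)$. Pair $Z(\mu)$ with $Gy$, use (A3), and cancel $S(x)$. This gives
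\begin{equation}\label{part}
\la z_x,y\ra=\zeta(W_\mu,y)\qquad\mbox{for all }y\in V(-\sigma,(x,x)).
\end{equation}
In the situation of (A9), take $y\in V(-\sigma_0,(l,l))$. Let $y_i,y^i$ be dual bases for $(\sigma_1,l)$, and $u_j,u^j$ dual bases for $(\sigma_2,l)$. Lemma 4.4(c), Proposition 4.3 for $\sigma_1\sqcup\sigma_2$, and (\ref{part}) give
\begin{align*}
\zeta(W_{\mu_\phi},y)&=\sum_{i,j}\zeta(W_\mu,\,y^i\cup u^j\cup y)\;\zeta(W_\phi,\,y_i\cup u_j)\\
&=\sum_{i,j}\la z_{l,l},\,y^i\otimes u^j\otimes y\ra\la V(\phi)y_i,u_j\ra=\la\tr_\phi z_{l,l},\,y\ra .
\end{align*}
By (\ref{part}) for $\mu_\phi$, this is (A9).

\medskip
{\em Mapping cylinders.} We have $N_{I_\phi}\cong N_\phi$. So by (\ref{part}) the component of $Z(I_\phi)$ at $l$ is the bilinear form $\la V(\phi)y,y'\ra$, that is, the operator $V(\phi)$. This contains (A10).

\medskip
{\em The identifications.} Consider all structures on a surface that have a given Lagrangian and given parametrizations and types on the boundary. The morphisms $(\id,0)$ between them compose with each other, and with any other morphism, without a correction term. Hence the maps $V(\id,0)$ identify their spaces consistently and commute with every $V(\phi)$. By (A2), (A3) and (A8), they also respect $G$, the pairings and $Z$. The theory therefore descends through the identifications of [Ge1], and the choice of interior bands on $-\sigma$ is immaterial. $\Box$

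\sect{6. THE BASIC DATA}

The theorem is now proved. We finish by expressing the theory in the coordinates provided by the bands.

Fix Weyl isomorphisms $w:\ul m^*\to\ul m$, with $w=1$ for $m=1$. A coupon $w^{\pm1}$ reverses the direction of a strand, and turning it upside down multiplies a graph by $(-1)^{m-1}$ (see [KM]). The numbering and seams of a piece identify $B_v$ with a standard ball, with point 1 at the top and the other points at the bottom.

Let $\alpha$ be an element of $V_p^{mn}$, $\Hom(\ul m,\ul n)$ or $\Hom(\ul1,\ul m)$, according to the piece. Place $\alpha$ at the center of the ball, with legs directed downward. On each leg insert Weyl coupons according to its band:
\begin{itemize}
\item for $e$, no coupon;
\item for $a$, one coupon with its bottom toward the center;
\item for $b$, one coupon with its top toward the center;
\item for $c$, one of each.
\end{itemize}
The legs then have the directions required by their types. If the piece has $h$ boundary circles, labeled $l_1,\dots,l_h$, we identify $\alpha$ with this graph multiplied by
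\[
\lambda=X^{h/2}\,[l_1]^{-1/2}\prod_j[l_j]^{-1/4}.
\]
For larger surfaces we use $G$. As in [Ge1], the dual of a piece has its bands multiplied by $a$ at circles of type $+$ and by $b$ at circles of type $-$. Write $\beta_1$ and $\beta_m^m$ for the identities of $\ul1$ and $\ul m$. On a pair of pants let $(\alpha,\beta)$ be the trace pairing, that is, the value of the theta graph with vertices $\alpha,\beta$, divided by $[p]$. All graphs below carry the coupons dictated by the bands.

\hd{Proposition 6.1.} {\em (a) The pairings of the disk, the annulus and the pair of pants are
\[
\la\beta_1,\beta_1\ra=1,\qquad\la\beta_m^m,\beta_m^m\ra=\frac X{[m]},\qquad
\la\alpha,\beta\ra=\frac{X^2}{\sqrt{[m][n][p]}}\,(\alpha,\beta).
\]

(b) The move $K$, which multiplies a band labeled $m$ by $c$, acts as $(-1)^{m-1}$. The moves $T_1$ and $B_{23}$ add a twist and a crossing at the vertex. The rotation $R$ bends the legs and multiplies by $\sqrt{[l_1']/[l_1]}$, where $l_1'$ labels the new first circle. The moves $A$ and $D$, which absorb an annulus and a disk, erase $\beta_m^m$ and $\beta_1$ with no scalar factor.

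(c) Let $F$ replace the middle circle of a four-holed sphere, labeled $p$, by one labeled $q$. Let $S$ replace the cutting circle of a one-holed torus, labeled $m$, by a dual circle labeled $n$, the boundary being labeled $p$. Then
\[
(F(\alpha\otimes\beta),\gamma\otimes\delta)=\frac{\mathrm{Tet}(\alpha,\beta,\gamma,\delta)}{\sqrt{[p][q]}},\qquad
(S\alpha,\beta)=\frac{\sqrt{[m][n]}}{X[p]}\,\mathrm{Hopf}(\alpha,\beta).
\]
Here $\mathrm{Tet}$ is the value of the tetrahedral graph, and $\mathrm{Hopf}$ is that of a Hopf link whose components are joined by an edge colored $p$.}

\hd{Proof:} On a piece the pairing is $\lambda^2X^{-1}\theta$. For the annulus, the Weyl coupons on the resulting circle cancel. This gives (a).

A move is a morphism $\phi=(\id,0)$, and by (A2) we may compute it on the subsurface that it changes. There $N_\phi=S^3$ is filled by $B^4$, so
\begin{equation}\label{move}
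\la V(\phi)y,y'\ra=X^{-1}J(y\cup y').
\end{equation}
For the moves in (b) the subsurface is planar and both handlebodies are balls. Then (\ref{move}) says that $V(\phi)y$ is the same graph $y$, written in the new coordinates. The scalar for $R$ is the ratio of the two values of $\lambda$. No scalar appears for $A$, because $S(m)\lambda=1$ on an annulus. None appears for $D$, because $S(1)\lambda=X^{-1/2}$ on a disk, while removing a leg labeled 1 multiplies $\lambda$ by the same number.

For $F$, let $\lambda_1,\dots,\lambda_4$ belong to $\alpha,\beta,\gamma,\delta$. Then (\ref{move}) reads
\[
S(q)\lambda_3^2\lambda_4^2X^{-2}[q]^2\,(F(\alpha\otimes\beta),\gamma\otimes\delta)=S(p)S(q)\lambda_1\lambda_2\lambda_3\lambda_4X^{-1}\,\mathrm{Tet},
\]
and $\lambda_1\lambda_2/(\lambda_3\lambda_4)=([q]/[p])^{3/2}$. For $S$, with $\lambda_1,\lambda_2$ belonging to $\alpha,\beta$, it reads
\[
S(n)\lambda_2^2X^{-1}[p]\,(S\alpha,\beta)=S(m)S(n)\lambda_1\lambda_2X^{-1}\,\mathrm{Hopf},
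\]
and $\lambda_1/\lambda_2=\sqrt{[n]/[m]}$. $\Box$

\hd{Remarks} 1. Since $V$ is a functor, any sequence of moves whose composite is $(\id,k)$ acts as $C^k$. The Moore--Seiberg equations, including the pentagon, are thus consequences of the construction. The general criteria in Theorems 5.1 and 5.2 of [Ge1] are neither used nor reproved here.

2. In [Ge1] the Weyl coupons for each move are positioned in a separate picture. We have used a single rule and have not matched those pictures one by one; Theorem 2.1 does not depend on this. Two placements in the same diagram differ by factors $(-1)^{m-1}$ on some edges, that is, by moves $K$. So they differ only in the convention for how a move changes the bands.

\bigskip
\noindent{\bf REFERENCES}
\medskip

{\parindent0pt\parskip3pt
[AP] Andersen, J. E., Petersen, W. E., {\em Construction of modular functors from modular tensor categories}, arXiv:1602.04907.

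[BHMV] Blanchet, C., Habegger, N., Masbaum, G., Vogel, P., {\em Topological quantum field theories derived from the Kauffman bracket}, Topology, {\bf 34}(1995), 883--927.

[DR] De Renzi, M., {\em Construction of extended topological quantum field theories}, Ph.D. thesis, Paris, 2017; see also arXiv:1703.07573.

[FK] Frohman, C., Kania-Bartoszynska, J., {\em $SO(3)$-topological quantum field theory}, Comm. Anal. Geom., {\bf 4}(1996), 589--679.

[Ge1] Gelca, R., {\em $SL(2,C)$-topological quantum field theory with corners}, arXiv:q-alg/9604006.

[Ge2] Gelca, R., {\em Topological quantum field theory with corners based on the Kauffman bracket}, Comment. Math. Helv., {\bf 72}(1997), 216--243.

[GM] Gilmer, P. M., Masbaum, G., {\em Maslov index, Lagrangians, mapping class groups and TQFT}, arXiv:0912.4706.

[H] Ha\"{\i}oun, B., {\em Non-semisimple WRT at the boundary of Crane--Yetter}, arXiv:2503.20905.

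[HT] Hatcher, A., Thurston, W., {\em A presentation for the mapping class group of a closed orientable surface}, Topology, {\bf 19}(1980), 221--237.

[KM] Kirby, R., Melvin, P., {\em The 3-manifold invariants of Witten and Reshetikhin--Turaev for $sl(2,\mathbb C)$}, Invent. Math., {\bf 105}(1991), 473--545.

[L] Lim, G., {\em All once-extended 3D TQFTs are Reshetikhin--Turaev theories}, arXiv:2608.26068.

[RT] Reshetikhin, N., Turaev, V. G., {\em Invariants of 3-manifolds via link polynomials and quantum groups}, Invent. Math., {\bf 103}(1991), 547--597.

[T] Turaev, V. G., {\em Quantum invariants of knots and 3-manifolds}, de Gruyter, Berlin, 1994.

[Th] Tham, Y. H., {\em On the category of boundary values in the extended Crane--Yetter TQFT}, arXiv:2108.13467.

[Ts] Tsumura, Y., {\em A 2-categorical extension of the Reshetikhin--Turaev theory}, arXiv:1309.3630.

[W] Wall, C. T. C., {\em Non-additivity of the signature}, Invent. Math., {\bf 7}(1969), 269--274.

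[Wa1] Walker, K., {\em On Witten's 3-manifold invariants}, preprint, 1991.

[Wa2] Walker, K., {\em TQFTs}, unpublished notes, 2006.

[Wi] Witten, E., {\em Quantum field theory and the Jones polynomial}, Comm. Math. Phys., {\bf 121}(1989), 351--399.
\par}

\end{document}
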